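\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ws}{W^{\mathrm{s}}}
\newcommand{\Wu}{W^{\mathrm{u}}}
\newcommand{\rs}{\rightsquigarrow}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diff}{\operatorname{Diff}}
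\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\mathrm{def}}{=}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Lyapunov spectra by Baire category]{Prescribing the Lyapunov spectrum in a homoclinic class by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz, Gelfert, Wang, and Yang proved that, for a $C^1$-generic
diffeomorphism, each interior point of the periodic Lyapunov spectrum of a
homoclinic class is realized by an ergodic measure whose support is the
class. We give a short proof, in which Baire's theorem replaces their
inductive construction of periodic orbits. For isolated classes, the
realizing measures turn out to be residual among the invariant measures with
the given spectrum.
\end{abstract}

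\maketitle

\section{Introduction}

\subsection{Inductive construction \emph{versus} Baire category}

There are two established ways to pass from periodic orbits to ergodic
measures with large support. The older one goes back to Parthasarathy
\cite{Par} and Sigmund \cite{Sig}: ergodicity and full support are $G_\delta$
conditions, so it suffices to check that each is dense. Abdenur, Bonatti, and
Crovisier \cite{ABC} brought this argument to $C^1$-generic dynamics.

The other is the GIKN method \cite{GIKN,BDG}. One builds a sequence of
periodic orbits, each following its predecessor for most of its period, with
summable errors. This is the usual choice when a Lyapunov exponent has to take
an exact value. D\'iaz, Gelfert, Wang, and Yang \cite{DGWY} used it to
prescribe all the exponents at once inside a homoclinic class.

We show that their theorem is within reach of the older method. Two things
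seem to stand in the way. The Lyapunov spectrum is not a continuous function
of the measure, and there need not be any periodic measure with the prescribed
spectrum. Both difficulties disappear once we work with \emph{pairs} formed by
a periodic measure and its spectrum. The closure of the set of such pairs is
convex. Hence a periodic measure with almost the right spectrum can be moved
into the right fiber of this closure by changing a small part of its mass. The
result is nearly ergodic and has nearly the right spectrum, which is all that
Baire's theorem requires.

\subsection{Lyapunov spectrum of homoclinic classes}

Let $M$ be a closed Riemannian manifold of dimension $m\ge2$, and let $\cM(M)$
be its space of Borel probability measures. Given $f\in\diff^1(M)$ and a
compact invariant set $\Lambda$, we write $\cM_{\rm inv}(\Lambda,f)$ and
$\cM_{\rm erg}(\Lambda,f)$ for the invariant and the ergodic measures
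supported in $\Lambda$. The \emph{Lyapunov spectrum} of an invariant measure
$\mu$ is
\[
L(\mu)\eqdef(\lambda_1(\mu),\dots,\lambda_m(\mu))\in\RR^m,
\]
where $\lambda_i(\mu)$ is the $\mu$-integral of the $i$th largest Lyapunov
exponent, counted with multiplicity. A periodic orbit $P$ carries a unique
invariant probability $\mu_P$, and we put $L(P)\eqdef L(\mu_P)$. The orbit has
\emph{simple spectrum} if the coordinates of $L(P)$ are pairwise distinct.

The \emph{homoclinic class} $H$ of a hyperbolic periodic orbit $P$ is the
closure of the set of points where $\Ws(P)$ and $\Wu(P)$ meet transversely. It
is a transitive set with dense periodic points. It is \emph{nontrivial} if
$H\neq P$, and \emph{isolated} if it is the maximal invariant subset of one of
its neighborhoods. As in \cite{DGWY}, let
\[
\begin{split}
\cL(H)&\eqdef\overline{\{L(\mu)\colon\mu\in\cM_{\rm erg}(H,f)\}},\\
\cL_{\rm per}(H)&\eqdef\overline{\{L(P)\colon P\subset H\text{ is a periodic orbit}\}}.
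\end{split}
\]

\subsection{Main results}

The first statement is \cite[Theorem A]{DGWY}. The class need not be isolated,
and the prescribed vector may have a zero coordinate.

\begin{theoremalph}\label{t.A}
Let $f$ belong to a suitable residual subset of $\diff^1(M)$, and let $H$ be
any nontrivial homoclinic class of $f$. Then each
$v\in\interior\cL_{\rm per}(H)$ is the Lyapunov spectrum of an ergodic measure
$\mu$ with $\supp(\mu)=H$.
\end{theoremalph}

The second is \cite[Theorem B]{DGWY}, with ``dense'' improved to ``dense
$G_\delta$''.

\begin{theoremalph}\label{t.B}
Let $f$ belong to a suitable residual subset of $\diff^1(M)$, let $H$ be any
nontrivial isolated homoclinic class of $f$, and let $v\in\interior\cL(H)$.
Then the set
\[
\{\mu\in\cM_{\rm inv}(H,f)\colon L(\mu)=v\}
\]
is nonempty, and its ergodic elements with support $H$ form a dense $G_\delta$
subset of it.
\end{theoremalph}

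For a generic transitive diffeomorphism, $M$ itself is a homoclinic class
\cite{BC}, so Theorem~\ref{t.B} contains \cite[Corollary C]{DGWY}. That the
interiors in both theorems are generically nonempty was also proved in
\cite{DGWY}. We include a short argument in Section~\ref{s.interior}.

\begin{remark}[Comparison with the original proof]
The proof in \cite{DGWY} rests on the GIKN criterion, on a generic lemma about
good approximations of periodic orbits \cite{CCGWY}, and on the transitions of
a heterodimensional cycle \cite{BDPR}. These feed an induction that controls
shadowing distances, time proportions, and finite-time exponents. Our proof
uses none of these results and has no induction. Orbits of equal and of
different indices are treated together. Apart from classical hyperbolic
theory, Theorem~\ref{t.A} needs only the connecting lemma and the three
generic properties in Theorem~\ref{t.generic}. On the other hand, we do not
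recover the remark in \cite{DGWY} that the measures can be chosen of rank one,
and we do not reprove Theorem~E or the full Theorem~D of that paper.
\end{remark}

\subsection{Further remarks}

Several of our ideas have precedents. Category arguments inside level sets of
averages that depend continuously on the measure were used by Dong, Hou, and
Tian \cite{DHT}, who produce ergodic measures in the level set by means of
horseshoes. The semicontinuity of entropy plays there a role like that of the
semicontinuity of exponents here. Correcting a spectrum with a vector on the
opposite side of the target is the idea behind the inductive step of
\cite{DGWY}; we apply it to measures instead of orbits.

The convexity statement we need, Theorem~\ref{t.convex}, is a joint version of
two known ones: \cite[Corollary 2]{ABCDW} for spectra and
\cite[Theorem 3.10]{ABC} for measures. We prove it directly. The plan of
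creating a cycle, closing an orbit near it, and keeping that orbit in the
class through its strong invariant manifolds comes from \cite{BDPR,ABCDW}. In
place of their models of the cycle, we extend the domination of the saddles
along the connecting orbits, as is done for a homoclinic orbit in the proof of
\cite[Lemma 2.5]{CCGWY}.

Section~\ref{s.prelim} collects the background and proves the category
criterion, Lemma~\ref{l.baire}, on which both theorems depend.
Theorems~\ref{t.A} and~\ref{t.B} are proved in Sections~\ref{s.A}
and~\ref{s.B}.

\begin{notation}
We use the weak$^\ast$ topology for measures, the $C^1$ topology for
diffeomorphisms, and the Hausdorff topology for compact sets. The projection
$\cM(M)\times\RR^m\to\RR^m$ is denoted by $\pr$. For a periodic orbit $P$ of
$g$ we write $\Phi_g(P)\eqdef(\mu_P,L(P))$, the spectrum being computed for
$g$.
\end{notation}

\section{Preliminaries}\label{s.prelim}

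\subsection{Dominated splittings}

Let $K$ be a compact invariant set of $h\in\diff^1(M)$. A continuous invariant
splitting $T_KM=F\oplus G$ is \emph{dominated} if, for some $N\ge1$,
\begin{equation}\label{e.dom}
\|Dh^N|_{G_z}\|\cdot\|(Dh^N|_{F_z})^{-1}\|<\tfrac12\qquad\text{for all }z\in K.
\end{equation}
We use two classical persistence properties, see \cite[Appendix B]{BDV} and
\cite{HPS}. Suppose that $g_n\to h$ and that $K_n\to K$ are compact
$g_n$-invariant sets.
\begin{itemize}
\item[(D1)] For large $n$ the set $K_n$ has a dominated splitting
$F_n\oplus G_n$. If $z_n\in K_n$ and $z_n\to z$, then its fibers at $z_n$
converge to $F_z$ and $G_z$.
\item[(D2)] If $F$ is uniformly expanded, then for large $n$ each $z_n\in K_n$
has a local strong unstable disc of dimension $\dim F$, contained in its
unstable set. If $z_n\to z$, these discs $C^1$-converge to the local strong
unstable disc of $z$. The same holds for strong stable discs if $G$ is
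uniformly contracted.
\end{itemize}

The next lemma is also standard.

\begin{lemma}\label{l.flag}
Let $P$ be a hyperbolic periodic orbit of $h$ with a dominated splitting
$F\oplus G$, and let $z\in\Ws(P)$. There is a subspace $G_z\subset T_zM$ whose
forward iterates converge to the bundle $G$, and such that the forward
iterates of every complement of $G_z$ converge to the bundle $F$.
\end{lemma}

\begin{proof}
Passing to an iterate, assume that $P$ is a fixed point $p$ and that $N=1$.
Work in a chart at $p$, with the norm $\max(|w_F|,|w_G|)$ and the cones
$C_F=\{|w_G|\le|w_F|\}$ and $C_G=\{|w_F|\le|w_G|\}$. Replace $z$ by a large
iterate. Then, along the forward orbit of $z$, the cone $C_F$ is forward
invariant and $C_G$ is backward invariant. Moreover, there are $a>b$ such that
each iterate multiplies lengths by at least $a$ in $C_F$, and by at most $b$
for vectors that remain in $C_G$.

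Let $G_z$ be a limit point of the subspaces $Dh^{-n}(h^n(z))\,G$. Its iterates
stay in $C_G$. A vector outside $G_z$ is the sum of a vector of $G_z$ and a
nonzero vector of $F$. It therefore grows too fast to stay in $C_G$, and
enters the interior of $C_F$. By compactness, the iterates of a complement $E$
of $G_z$ eventually lie in $C_F$. Finally, a limit point of the iterates of
$G_z$ (resp.\ of $E$) has its full $Dh(p)$-orbit in $C_G$ (resp.\ in $C_F$),
so it equals $G$ (resp.\ $F$).
\end{proof}

\subsection{Lyapunov exponents and exterior products}

Fix $f\in\diff^1(M)$. The map $\mu\mapsto L(\mu)$ is affine and bounded. For
$1\le i\le m$ we have (see \cite{Rue})
\begin{equation}\label{e.usc}
L_i(\mu)\eqdef\lambda_1(\mu)+\dots+\lambda_i(\mu)
=\inf_{k\ge1}\frac1k\int\log\|\wedge^iDf^k\|\,d\mu .
\end{equation}
Hence $L_i$ is upper semicontinuous. If the support of $\mu$ has a dominated
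splitting $F\oplus G$ with $\dim F=i$, then
\begin{equation}\label{e.jac}
L_i(\mu)=\int\log\big|\det Df|_F\big|\,d\mu .
\end{equation}
This also holds for $i=m$, with $F=TM$.

\subsection{Ergodic measures with prescribed spectrum: a category criterion}

Given a compact invariant set $\Lambda$ and
$\cE\subset\cM_{\rm erg}(\Lambda,f)$, consider the compact set
\[
X(\cE)\eqdef\overline{\{(\nu,L(\nu))\colon\nu\in\cE\}}
\subset\cM_{\rm inv}(\Lambda,f)\times\RR^m .
\]
Note that $\pr X(\cE)=\overline{L(\cE)}$, and that a point
$(\mu,v)\in X(\cE)$ need not satisfy $L(\mu)=v$.

\begin{lemma}[Category criterion]\label{l.baire}
Assume that $X=X(\cE)$ is convex and that the union of the supports of the
measures in $\cE$ is dense in $\Lambda$. Let $v\in\interior(\pr X)$. Then, in
the nonempty compact set
\[
X_v\eqdef\{\mu\colon(\mu,v)\in X\},
\]
the ergodic measures with $L(\mu)=v$ and $\supp(\mu)=\Lambda$ form a dense
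$G_\delta$ subset.
\end{lemma}

\begin{proof}
Fix $\delta>0$ such that $\pr X$ contains the closed ball of radius $\delta$
about $v$.

\step{Moving a measure into $X_v$.}
Given $\nu\in\cE$, write $L(\nu)=v+\varepsilon e$ with $\varepsilon\ge0$ and
$|e|=1$. Choose $\nu'$ with $(\nu',v-\delta e)\in X$. By convexity,
\begin{equation}\label{e.correct}
\tilde\nu\eqdef(1-t)\nu+t\nu'\in X_v,
\qquad\text{where}\quad t\eqdef\frac{\varepsilon}{\varepsilon+\delta}<1 .
\end{equation}
For any $\mu\in X_v$ there are $\nu_n\in\cE$ with $\nu_n\to\mu$ and
$L(\nu_n)\to v$. The corresponding weights $t_n$ tend to $0$, so
$\tilde\nu_n\to\mu$. Consequently:
\begin{itemize}
\item[$(\ast)$] If $\psi\colon X_v\to[0,\infty)$ is upper semicontinuous and
$\psi(\tilde\nu_n)\to0$ along all such sequences, then the sets
$\{\psi<1/k\}$ are open and dense. So $\{\psi=0\}$ is a dense $G_\delta$
subset of $X_v$.
\end{itemize}

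\step{The spectrum.}
Let $\psi_i(\mu)\eqdef L_i(\mu)-(v_1+\dots+v_i)$. This function is upper
semicontinuous by \eqref{e.usc}. It is nonnegative on $X_v$, because
$L_i(\mu)\ge\lim L_i(\nu_n)=v_1+\dots+v_i$. Since $L$ is affine and bounded,
\[
L(\tilde\nu_n)=(1-t_n)L(\nu_n)+t_nL(\nu_n')\to v ,
\]
so $\psi_i(\tilde\nu_n)\to0$. By $(\ast)$, applied to $\psi_1,\dots,\psi_m$,
the condition $L(\mu)=v$ defines a dense $G_\delta$ subset of $X_v$.

\step{Ergodicity.}
For a continuous $\varphi\colon M\to\RR$, let
$\varphi_k=\frac1k\sum_{j=0}^{k-1}\varphi\circ f^j$ and
$\varphi^\ast=\limsup_k\varphi_k$. For each invariant $\mu$, the function
$\varphi^\ast$ is the $L^2(\mu)$-limit of the $\varphi_k$. It is also the
conditional expectation of every $\varphi_k$ on the invariant
$\sigma$-algebra. Therefore
\[
\psi_\varphi(\mu)\eqdef\Var_\mu(\varphi^\ast)=\inf_{k\ge1}\Var_\mu(\varphi_k),
\]
which is upper semicontinuous in $\mu$. As $\nu_n$ is ergodic, $\varphi^\ast$
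is $\nu_n$-almost everywhere equal to a constant $c_n$, and so
\[
\psi_\varphi(\tilde\nu_n)\le\int(\varphi^\ast-c_n)^2\,d\tilde\nu_n
\le4t_n\|\varphi\|_\infty^2\to0 .
\]
A measure is ergodic if and only if $\psi_\varphi$ vanishes on it for all
$\varphi$ in a countable dense subset of $C(M)$. By $(\ast)$, the ergodic
measures form a dense $G_\delta$ subset of $X_v$.

\step{The support.}
Let $U$ be an open set meeting $\Lambda$. Some $\nu\in\cE$ has $\nu(U)>0$, and
then $\tilde\nu(U)>0$ by \eqref{e.correct}. The set
$\{\mu\in X_v\colon\mu(U)>0\}$ is open in $X_v$. It is dense because it
contains $(1-s)\mu+s\tilde\nu$ for all $\mu\in X_v$ and $s\in(0,1]$. Letting
$U$ range over the members of a countable basis that meet $\Lambda$, we see
that $\supp(\mu)=\Lambda$ defines a dense $G_\delta$ subset of $X_v$.

\medskip
Intersecting the three sets proves the lemma.
\end{proof}

\subsection{Homoclinic classes of $C^1$-generic diffeomorphisms}

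For a hyperbolic periodic orbit $P$, let $u(P)\eqdef\dim\Wu(P)$, and let $P_g$
be its continuation for nearby $g$. The pair $\Phi_g(P_g)$ depends
continuously on $g$. We write $Q\rs P$ if $\Wu(Q)$ and $\Ws(P)$ have a point
of transverse intersection. This relation is reflexive, persists under
perturbation, and is transitive by the inclination lemma.

We quote Hayashi's lemma in its usual form for transitive sets, see
\cite[Section 2.3]{Bon}.

\begin{lemma}[Connecting lemma \cite{Hay}]\label{l.hayashi}
Let $P$ and $Q$ be distinct hyperbolic periodic orbits contained in a compact
transitive set of $f$. Then there are $g$ arbitrarily close to $f$ with
$\Wu(P_g)\cap\Ws(Q_g)\neq\emptyset$.
\end{lemma}

\begin{theorem}[Known generic properties]\label{t.generic}
For $f$ in a residual set $\cR_0\subset\diff^1(M)$:
\begin{enumerate}
\item\label{g.KS} all periodic orbits are hyperbolic (Kupka--Smale);
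\item\label{g.chain} every homoclinic class is a chain recurrence class
\cite{BC};
\item\label{g.simple} periodic points with simple spectrum are dense in every
nontrivial homoclinic class \cite[Proposition 2.3]{ABCDW}.
\end{enumerate}
\end{theorem}

We add one more generic property, by the usual argument. Fix a countable basis
$\cW$ of $\cM(M)\times\RR^m$ that includes the whole space. Given hyperbolic
periodic orbits $P,Q$ of $g$ and an open set $W$, a \emph{$W$-bridge from $Q$
to $P$} is a hyperbolic periodic orbit $R$ of $g$ such that
\[
Q\rs R\rs P\qquad\text{and}\qquad\Phi_g(R)\in W .
\]

\begin{lemma}\label{l.bridge}
For $f$ in a residual set $\cR_1\subset\diff^1(M)$, the following holds for
all hyperbolic periodic orbits $P,Q$ of $f$ and all $W\in\cW$. If there are
$g$ arbitrarily close to $f$ with a $W$-bridge from $Q_g$ to $P_g$, then $f$
has a $W$-bridge from $Q$ to $P$.
\end{lemma}

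\begin{proof}
For $n\ge1$, $W\in\cW$, and $U,V$ in a countable basis of $M$, let
$\cO(n,U,V,W)$ be the set of $g$ such that $g^n$ has hyperbolic fixed points
$p\in U$ and $q\in V$, and $g$ has a $W$-bridge from $\orb(q)$ to $\orb(p)$.
These countably many sets are open. Let $\cR_1$ be the complement of the union
of their boundaries.

Given $f\in\cR_1$, $p\in P$, and $q\in Q$, choose $n,U,V$ so that $p$ and $q$
are the only fixed points of $f^n$ in $U$ and in $V$, respectively. The
hypothesis puts $f$ in the closure of $\cO(n,U,V,W)$, hence in $\cO(n,U,V,W)$.
\end{proof}

\section{Proof of Theorem~\ref{t.A}}\label{s.A}

Let $\cR\eqdef\cR_0\cap\cR_1$. Theorem~\ref{t.A} will follow from
Lemma~\ref{l.baire} and the next result.

\begin{theorem}\label{t.convex}
Let $H$ be a nontrivial homoclinic class of $f\in\cR$, and let $\cE_H$ be the
set of measures carried by periodic orbits in $H$ with simple spectrum. Then
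$X(\cE_H)$ is convex.
\end{theorem}

\subsection{Periodic orbits near a cycle}

\begin{proposition}\label{p.cycle}
Let $P\neq Q$ be orbits of saddles of $h\in\diff^1(M)$ with simple spectrum
and $u(P)\le u(Q)$. Suppose that there are points
\[
x\in\Wu(Q)\cap\Ws(P)\qquad\text{and}\qquad y\in\Wu(P)\cap\Ws(Q).
\]
Let $t\in(0,1)$ be such that $tL(P)+(1-t)L(Q)$ has no zero coordinate, and let
$W$ be an open set containing $t\Phi_h(P)+(1-t)\Phi_h(Q)$. Then there are $g$
arbitrarily close to $h$ that agree with $h$ near $P\cup Q$ and have a
$W$-bridge from $Q$ to $P$.
\end{proposition}

\begin{proof}
Consider the compact invariant set $K\eqdef P\cup Q\cup\orb(x)\cup\orb(y)$.
The points $x$ and $y$ are nonperiodic, have different orbits, and are
isolated in $K$. Let $B$ be the union of two disjoint closed balls centered at
$x$ and $y$, with $B\cap K=\{x,y\}$. All our perturbations have the form
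$\theta\circ h$ with $\theta$ supported in $B$, so they agree with $h$ near
$P\cup Q$.

\step{Domination over the cycle.}
As the spectra are simple, for each $1\le i<m$ there is a dominated splitting
$F^i\oplus G^i$ over $P\cup Q$ with $\dim F^i=i$. At $z\in\{x,y\}$,
Lemma~\ref{l.flag} applied to $h$ and to $h^{-1}$ gives subspaces $G^i_z$ and
$F^i_z$ of $T_zM$, of dimensions $m-i$ and $i$.

If $\theta$ fixes $x$ and $y$, then replacing $h$ by $\theta\circ h$ does not
change the orbits in $K$. It keeps $G^i_z$ and replaces $F^i_z$ by
$D\theta(z)F^i_z$. Taking $\theta$ close to the identity, with $D\theta(x)$
and $D\theta(y)$ in general position, we may thus assume that
\[
T_zM=F^i_z\oplus G^i_z\qquad\text{for all $i$ and for }z\in\{x,y\}.
\]
Transport these splittings along the orbits of $x$ and $y$. By
Lemma~\ref{l.flag}, we obtain continuous invariant splittings
$T_KM=F^i\oplus G^i$.

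They are dominated. Indeed, by continuity \eqref{e.dom} holds on a
neighborhood of $P\cup Q$ in $K$. The rest of $K$ is a finite set of
nonperiodic points, which each orbit visits a bounded number of times. So
\eqref{e.dom} holds on all of $K$ for a larger $N$. Since $u(P)\le u(Q)$, the
bundle $F^{u(P)}$ is expanded and $G^{u(Q)}$ is contracted over $P\cup Q$. By
the same reasoning, they are uniformly so over $K$.

\step{Closing an orbit.}
Let $p\in P$ have period $\pi$. By the Hartman--Grobman theorem, $h^\pi$ is
topologically conjugate near $p$ to $A=Dh^\pi(p)$. In these coordinates, a
forward iterate of $x$ is a small vector $\xi\in E^{\rm s}_p$, and a backward
iterate of $y$ is a small vector $\eta\in E^{\rm u}_p$. The points
\[
A^j\xi+A^{j-k}\eta,\qquad 0\le j\le k,
\]
form an orbit segment of $A$. Insert the intermediate iterates of $h$, and add
a fixed number of iterates at each end. We get segments $\alpha_k$ of
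$h$-orbits, with $k\pi+O(1)$ points, such that as $k\to\infty$:
\begin{itemize}
\item the first point tends to $x$ and the last point tends to $y$;
\item the other points accumulate only on
$P\cup\{h^j(x),h^{-j}(y)\colon j\ge1\}$, and so eventually avoid $B$;
\item the number of points outside any given neighborhood of $P$ stays
bounded.
\end{itemize}
In the same way we get segments $\beta_l$ going from near $y$ to near $x$ by
way of $Q$.

Choose $k_n,l_n\to\infty$ with
$\#\alpha_{k_n}/(\#\alpha_{k_n}+\#\beta_{l_n})\to t$. For large $n$, let
$\theta_n$ be a diffeomorphism supported in $B$ that sends the last point of
each of $\alpha_{k_n},\beta_{l_n}$ to the first point of the other. As $B$ is
fixed and these points converge to its two centers, we can take
$\theta_n\to\mathrm{id}$. Then $g_n\eqdef\theta_n\circ h\to h$. The two
segments, without their last points, form a periodic orbit $R_n$ of $g_n$, and
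\[
R_n\to K,\qquad\mu_{R_n}\to t\mu_P+(1-t)\mu_Q .
\]

\step{The spectrum of $R_n$.}
By (D1) and \eqref{e.jac}, for $1\le i\le m$ (with $F^m=TM$),
\[
L_i(\mu_{R_n})\to\int\log\big|\det Dh|_{F^i}\big|\,d\big(t\mu_P+(1-t)\mu_Q\big)
=tL_i(\mu_P)+(1-t)L_i(\mu_Q).
\]
Thus $L(R_n)\to tL(P)+(1-t)L(Q)$. For large $n$, it follows that
$\Phi_{g_n}(R_n)\in W$ and that $R_n$ is hyperbolic.

\step{The connections of $R_n$.}
Take $r_n\in R_n$ with $r_n\to p$, and apply (D2) to $F^{u(P)}$. The strong
unstable discs of the $r_n$ lie in $\Wu(R_n)$ and $C^1$-converge to a local
unstable manifold of $p$. For large $n$ they therefore cut the local stable
manifold of $p$ transversely, so $R_n\rs P$. The same argument with $G^{u(Q)}$
at a point of $Q$ gives $Q\rs R_n$. Hence $g=g_n$ works for all large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.convex}}

Let $P\neq Q$ be periodic orbits in $H$ with simple spectrum, labeled so that
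$u(P)\le u(Q)$. They are hyperbolic, and they are saddles because $H$ is
transitive and nontrivial. As $X(\cE_H)$ is the closure of the set of pairs
$\Phi_f(P)$, it suffices to show that
\[
\zeta\eqdef t\Phi_f(P)+(1-t)\Phi_f(Q)\in X(\cE_H)
\]
for all but finitely many $t\in(0,1)$. We may therefore assume that $\pr\zeta$
has no zero coordinate. The coordinates of $\pr\zeta$ are strictly decreasing.
Let $W\in\cW$ be any neighborhood of $\zeta$ small enough that every vector in
$\pr W$ has distinct coordinates.

\step{Creating a cycle.}
By Lemma~\ref{l.hayashi}, there are $g$ arbitrarily close to $f$ with
$\Wu(Q_g)\cap\Ws(P_g)\ne\emptyset$. The dimensions of these manifolds add up
to at least $m$, so after a further perturbation $Q_g\rs P_g$. Then $Q_g$
itself is a bridge from $Q_g$ to $P_g$. Lemma~\ref{l.bridge}, applied with the
whole space as the open set, and the transitivity of $\rs$ show that $Q\rs P$
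holds for $f$. This connection persists. So a second use of
Lemma~\ref{l.hayashi} gives $h$ arbitrarily close to $f$ with
\[
\Wu(Q_h)\cap\Ws(P_h)\neq\emptyset\qquad\text{and}\qquad
\Wu(P_h)\cap\Ws(Q_h)\neq\emptyset .
\]

\step{Returning to $f$.}
If $h$ is close enough to $f$, then $P_h$, $Q_h$, $t$, and $W$ satisfy the
hypotheses of Proposition~\ref{p.cycle}. That proposition and
Lemma~\ref{l.bridge} give a $W$-bridge $R$ from $Q$ to $P$ for $f$ itself.
Since $Q\rs R\rs P$ and $P,Q$ lie in the chain recurrence class $H$
(Item~\ref{g.chain} of Theorem~\ref{t.generic}), we have $R\subset H$. By the
choice of $W$, the spectrum of $R$ is simple. Thus
$\Phi_f(R)\in W\cap X(\cE_H)$. As $W$ can be taken arbitrarily small,
$\zeta\in X(\cE_H)$. \qed

\subsection{End of the proof of Theorem~\ref{t.A}}

Let $f\in\cR$, let $H$ be a nontrivial homoclinic class, and let
$D\subset\cL_{\rm per}(H)$ be an open ball centered at $v$. Vectors with
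distinct coordinates are dense in $D$. Each of them is a limit of spectra of
periodic orbits in $H$, and these spectra are eventually simple. Hence
$D\subset\overline{L(\cE_H)}=\pr X(\cE_H)$.

The set $X(\cE_H)$ is convex by Theorem~\ref{t.convex}. The union of the
supports of the measures in $\cE_H$ is dense in $H$ by Item~\ref{g.simple} of
Theorem~\ref{t.generic}. Lemma~\ref{l.baire} now gives an ergodic measure
$\mu$ with $L(\mu)=v$ and $\supp(\mu)=H$. \qed

\section{Proof of Theorem~\ref{t.B}}\label{s.B}

This proof does not use Section~\ref{s.A}. To approximate an arbitrary
invariant measure, we quote the same two published results as \cite{DGWY}. For
$f$ in a residual subset of $\cR_0$:
\begin{itemize}
\item[(a)] If $\Lambda$ is a nontrivial isolated transitive set, then the
measures of periodic orbits in $\Lambda$ are dense in
$\cM_{\rm inv}(\Lambda,f)$ \cite[Theorem 3.5(a)]{ABC}.
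\item[(b)] If periodic orbits $P_n$ satisfy $P_n\to K$ and $\mu_{P_n}\to\mu$,
then there are periodic orbits $P_n'$ with $P'_n\to K$, $\mu_{P_n'}\to\mu$,
and $L(P_n')\to L(\mu)$ \cite[Corollary 1.7]{BB}.
\end{itemize}

Let $H$ be a nontrivial isolated homoclinic class of such an $f$. Put
$\cE=\cM_{\rm erg}(H,f)$ and $X=X(\cE)$, so that $\pr X=\cL(H)$. Given
$\mu\in\cM_{\rm inv}(H,f)$, take $P_n\subset H$ with $\mu_{P_n}\to\mu$, by
(a). Along a subsequence, $P_n\to K\subset H$. As $H$ is isolated, the orbits
$P_n'$ given by (b) lie in $H$ for large $n$. So $(\mu,L(\mu))\in X$.

Thus $X$ is the closure of the graph of the affine map $L$ on
$\cM_{\rm inv}(H,f)$, and is convex. Periodic points are dense in $H$, so
Lemma~\ref{l.baire} applies to every $v\in\interior\cL(H)$. The nonempty dense
$G_\delta$ subset of $X_v$ that it provides is contained in
\[
\{\mu\in\cM_{\rm inv}(H,f)\colon L(\mu)=v\}\subset X_v .
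\]
It is therefore a dense $G_\delta$ subset of this smaller set as well. \qed

\section{Interior of the spectrum}\label{s.interior}

\begin{proposition}
For $f$ in a residual subset of $\diff^1(M)$, every nontrivial homoclinic
class $H$ satisfies $\interior\cL_{\rm per}(H)\neq\emptyset$, and hence
$\interior\cL(H)\neq\emptyset$.
\end{proposition}

\begin{proof}
Consider an open set of diffeomorphisms on which $m+1$ distinct hyperbolic
periodic orbits with simple spectrum are defined by continuation. By Franks'
lemma \cite{Fra}, small perturbations move their spectra independently to any
nearby values. So these spectra are affinely independent on an open and dense
subset. By second countability, countably many such families account for all
$(m+1)$-tuples of such orbits of all diffeomorphisms. Hence, for generic
$f\in\cR$, any $m+1$ distinct periodic orbits with simple spectrum have
affinely independent spectra.

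By Item~\ref{g.simple} of Theorem~\ref{t.generic}, $H$ contains infinitely
many such orbits. By Theorem~\ref{t.convex}, $\cL_{\rm per}(H)$ contains the
convex hull of their spectra, which has nonempty interior.
\end{proof}

\end{document}
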